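\documentclass[12pt]{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Lam}{\mathcal{L}}

\begin{document}

\title[A short proof of non-rigidity]
{A short proof of the non-rigidity of hyperbolic surface laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R30, 30F60}
\keywords{Teichm\"uller space, Riemann surface lamination, Bergman projection}

\begin{abstract}
We give a short proof of Deroin's theorem that a compact lamination by
hyperbolic Riemann surfaces, one of which is a disc, carries an infinite
dimensional space of continuous holomorphic quadratic differentials. The proof
combines the Tietze extension theorem with the Bergman projection.
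\end{abstract}

\maketitle

\section{Introduction}

A \textit{Riemann surface lamination} $\Lam$ of a Hausdorff space $X$ is given
by charts, the \textit{flow boxes}, identifying open subsets of $X$ with
products $\D\times T$ of the unit disc and a topological space. The transition
maps have the local form $(z,t)\mapsto(f(z,t),h(t))$, with $f$ holomorphic in
$z$. The \textit{plaques} $\D\times\{t\}$ fit together into Riemann surfaces,
the \textit{leaves}. When $X$ is compact and the leaves are hyperbolic,
D.~Sullivan~\cite{Su} realized the Teichm\"uller space of $\Lam$ as an open
subset of the Banach space $Q(\Lam)$ of quadratic differentials that are
continuous on $X$ and holomorphic on each leaf. The following theorem of
B.~Deroin~\cite{De} thus provides infinitely many independent deformations.

\begin{thm}[Deroin]\label{main}
Let $X$ be compact and let all the leaves of $\Lam$ be hyperbolic. If one of
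them is simply connected, then $Q(\Lam)$ has infinite dimension.
\end{thm}

The purpose of this note is to give a simpler proof. The argument shows more:
$Q(\Lam)$ has infinite dimension unless $X$ is a finite union of compact leaves
(Remark~\ref{general}). This covers the variant of Theorem~\ref{main} given in
\cite{De} for a non-isolated leaf with a point of large injectivity radius. It
also recovers a theorem of S.~Alvarez and G.~Smith~\cite{AS}, whose proof
combines Theorem~\ref{main} with graftings along closed geodesics.

Let us compare the methods. Following H.~Poincar\'e~\cite{Po} and
\'E.~Ghys~\cite{Gh}, Deroin forms a fuchsian series indexed by the points at
which a leaf meets a transversal. Its convergence requires estimates on
separated sets, and its continuity requires a topology on differentials with
discrete support. To get enough nonzero series, he takes a transversal with
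widely spaced returns and solves an interpolation problem by successive
approximations. Isolated leaves need a separate argument.

We replace the series by an integral, the Bergman projection, and all these
steps disappear. The integrand is bounded and continuous, so the integral is
continuous on $X$. Moreover, the projection \textit{reproduces} holomorphic
differentials exactly. Hence it is enough to approximate a holomorphic
differential on one leaf, pointwise and boundedly, by differentials that are
merely continuous on $X$. The Tietze theorem does this, however the leaf
accumulates on itself.

The projection is classical in the theory of automorphic forms; see
L.~Bers~\cite{Be} and \cite{Kr}. It is essentially the derivative of the Bers
embedding, so its leafwise version is implicit in \cite{Su}; see also
D.~\v{S}ari\'c~\cite{Sa} for the universal solenoid. A related continuity
theorem, for solutions of the $\bar\partial$-equation, is due to
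J.~E.~Forn{\ae}ss and E.~F.~Wold~\cite{FW}. What we add is the use of this
projection together with Tietze extension. Like \cite{De}, we need the
uniformization theorem of A.~Candel~\cite{Ca} and A.~Verjovsky~\cite{Ve}. We use
no other result about laminations.

Section~\ref{disc} recalls the Bergman integral on the disc,
Section~\ref{laminated} carries it over to the lamination, and
Section~\ref{proof} proves the theorem. For completeness, an appendix proves the
uniformization theorem in the form we quote; a reader who accepts that theorem
can ignore it.

\section{Bergman integrals}\label{disc}

We give $\D$, and hence every hyperbolic Riemann surface, the metric
$|dz|/(1-|z|^2)$. A quadratic differential is viewed as a function $\varphi$ on
tangent vectors such that $\varphi(\lambda v)=\lambda^2\varphi(v)$ for
$\lambda\in\mathbf{C}$. We write $|\varphi|_\infty$ for the supremum of
$|\varphi|$ on unit vectors, and call $\varphi$ \textit{bounded} if this is
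finite. On the disc,
\[ |f(z)dz^2|_\infty=\sup_{z\in\D}\,(1-|z|^2)^2|f(z)|. \]
Euclidean area is denoted by $dA$.

\begin{defn}
The \textit{Bergman integral} of a bounded continuous quadratic differential
$\varphi=f(z)dz^2$ on $\D$ is
\begin{equation}\label{P}
P\varphi=\left(\frac3\pi\int_\D
\frac{(1-|w|^2)^2f(w)}{(1-z\bar w)^4}\,dA(w)\right)dz^2 .
\end{equation}
\end{defn}

The next lemma is well known \cite{Be,Kr}.

\begin{lem}\label{bergman}
The differential $P\varphi$ is holomorphic, and:
\begin{itemize}
\item[(i)] if $\varphi_n\to\varphi$ pointwise and
$\sup_n|\varphi_n|_\infty<\infty$, then $P\varphi_n\to P\varphi$ pointwise;
\item[(ii)] $\gamma^*P\varphi=P\gamma^*\varphi$ for every automorphism $\gamma$
of $\D$;
\item[(iii)] if $\varphi$ is holomorphic, then $P\varphi=\varphi$.
\end{itemize}
\end{lem}

\begin{proof}
The integrand in \eqref{P} is holomorphic in $z$ and bounded by
$|\varphi|_\infty(1-|z|)^{-4}$, and $\D$ has finite area. So $P\varphi$ is
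holomorphic, and (i) follows by dominated convergence.

For (ii), replace $z$ and $w$ by $\gamma(z)$ and $\gamma(w)$ in \eqref{P}, and
use the identity
\[ \bigl(1-\gamma(z)\overline{\gamma(w)}\bigr)^2
=\gamma'(z)\overline{\gamma'(w)}\,(1-z\bar w)^2 \]
together with its case $z=w$. The factors $\gamma'(z)^2$ cancel, and $f(w)$
becomes $f(\gamma(w))\,|\gamma'(w)|^4/\overline{\gamma'(w)}{}^{\,2}
=f(\gamma(w))\gamma'(w)^2$, as required.

At the origin, (iii) is the mean value property, since
$\int_\D(1-|w|^2)^2dA=\pi/3$. By (ii) it then holds at every point.
\end{proof}

\section{Continuity of laminated Bergman integrals}\label{laminated}

From now on $X$ is compact and the leaves are hyperbolic. Let $T\Lam$ be the
complex line bundle tangent to the leaves, and $U\subset T\Lam$ the set of
vectors of hyperbolic length $1$. For each $v\in U$ there is a unique
holomorphic covering $u_v$ from $\D$ onto a leaf such that $u_v'(0)=v$. The
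uniformization theorem \cite{Ca,Ve} says that these coverings vary continuously
(see \cite[Section~2]{FW}, or the appendix).

\begin{thm}[Candel, Verjovsky]\label{CV}
The hyperbolic metric of the leaves is continuous on $X$, and the map
$(v,w)\mapsto u_v'(w)$ from $U\times\D$ to $T\Lam$ is continuous.
\end{thm}

In particular $U$ is a compact circle bundle over $X$. The continuous quadratic
differentials on $X$ are the continuous functions $\varphi$ on $U$ satisfying
$\varphi(e^{i\theta}v)=e^{2i\theta}\varphi(v)$, and they are bounded. For such a
$\varphi$, define $P\varphi$ on each leaf $L$ by
\[ u^*P\varphi=P(u^*\varphi), \]
where $u:\D\to L$ is a holomorphic covering. By Lemma~\ref{bergman}(ii), the
right hand side descends to $L$, and the result does not depend on $u$.

\begin{lem}\label{continuity}
If $\varphi$ is a continuous quadratic differential on $X$, then
$P\varphi\in Q(\Lam)$.
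\end{lem}

\begin{proof}
Only continuity is in question. Taking $u=u_v$ and $z=0$ in \eqref{P} gives
\[ P\varphi(v)=\frac3\pi\int_\D(1-|w|^2)^2\,
\varphi\bigl(u_v'(w)\bigr)\,dA(w),\qquad v\in U. \]
The integrand is continuous in $(v,w)$ and bounded by $|\varphi|_\infty$. So the
integrals over $\{|w|\le r\}$ are continuous in $v$, and they converge uniformly
as $r\to1$.
\end{proof}

\section{Proof of the theorem}\label{proof}

\begin{prop}\label{approximation}
Let $L$ be a leaf, or a finite union of leaves. Every bounded holomorphic
quadratic differential $\tau$ on $L$ is the pointwise limit on $L$ of a sequence
of elements of $Q(\Lam)$.
\end{prop}

\begin{proof}
Exhaust the surface $L$ by compact sets $K_1\subset K_2\subset\cdots$, and let
$U_n$ be the set of unit vectors based in $K_n$. It is compact in the tangent
bundle of $L$, so its continuous injection into $U$ is a closed embedding. By
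the Tietze theorem, $\tau|_{U_n}$ extends to a continuous function
$F_n:U\to\mathbf{C}$ with $|F_n|\le|\tau|_\infty$. Then
\[ \varphi_n(v)=\frac1{2\pi}\int_0^{2\pi}
e^{-2i\theta}F_n(e^{i\theta}v)\,d\theta \]
is a continuous quadratic differential on $X$, equal to $\tau$ over $K_n$, with
$|\varphi_n|_\infty\le|\tau|_\infty$. We have $P\varphi_n\in Q(\Lam)$ by
Lemma~\ref{continuity}. If $u$ uniformizes a leaf in $L$, parts (i) and (iii) of
Lemma~\ref{bergman} give, pointwise on $\D$,
\[ u^*P\varphi_n=P(u^*\varphi_n)\longrightarrow P(u^*\tau)=u^*\tau. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L\simeq\D$ be a simply connected leaf, and suppose that $Q(\Lam)$ has
finite dimension. The restrictions of its elements to $L$ form a finite
dimensional space, which is therefore closed under pointwise limits. By
Proposition~\ref{approximation} this space contains the linearly independent
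differentials $z^kdz^2$ for all $k\ge0$, a contradiction.
\end{proof}

\begin{rem}\label{general}
Drop the hypothesis of a simply connected leaf, and suppose that
$d=\dim Q(\Lam)$ is finite. Write $B(L)$ for the space of bounded holomorphic
quadratic differentials on $L$. The same reasoning gives
\[ \dim B(L_1)+\dots+\dim B(L_m)\le d \]
for any distinct leaves $L_1,\dots,L_m$. It is classical that, for a hyperbolic
surface $L$, the space $B(L)$ has finite dimension only if $L$ is a closed
surface with finitely many punctures, and that it has dimension $3g-3\geq 3$ if
$L$ is closed of genus $g$ (see \cite{Kr,Na}). A leaf has no puncture: a
puncture is surrounded by arbitrarily short essential loops, whereas by
compactness of $X$ all sufficiently short leafwise loops lie in plaques. So $X$
is the union of at most $d/3$ leaves, all compact. In particular every leaf is
transversally isolated.
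\end{rem}

\appendix
\section{The uniformization theorem}

We prove Theorem~\ref{CV} by normal families. Step~1 is the usual argument
\cite{Ve,Ca}, based on the rescaling of R.~Brody~\cite{Br}. Step~2 uses inverse
branches, in the manner of the Carath\'eodory kernel theorem and of its
extension to coverings by D.~Hejhal~\cite{He}. If $X$ is not metrizable, read
nets for sequences.

Fix any continuous Hermitian norm $\|\cdot\|$ on $T\Lam$. For holomorphic maps
from a plane domain into leaves, $u_n\to u$ means that near each point we can
write, in a flow box, $u=(f,t)$ and eventually $u_n=(f_n,t_n)$, with $t_n\to t$
and $f_n\to f$ uniformly. The derivatives then converge too. If $\|u_n'\|$ is
locally uniformly bounded, a subsequence converges. Indeed, the Ascoli theorem
gives a continuous limit, the bound forces small discs into single plaques, and
there Montel's theorem applies.

\smallskip
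\noindent\textit{Step 1. Every sequence of holomorphic maps from $\D$ into
leaves has a convergent subsequence.} By homogeneity of $\D$, it suffices to
bound $\|u'(0)\|$ over all such maps $u$. Suppose $\|u_n'(0)\|\to\infty$. Let
$(\frac12-|w|)\|u_n'(w)\|$ attain its maximum $M_n$ on $\{|w|\le\frac12\}$ at
$w_n$, so that $M_n\to\infty$. The maps
\[ g_n(z)=u_n\bigl(w_n+z/\|u_n'(w_n)\|\bigr) \]
satisfy $\|g_n'(0)\|=1$, and $\|g_n'\|\le2$ on $\{|z|<M_n/2\}$. A subsequence
converges to a nonconstant holomorphic map from $\mathbf{C}$ to a leaf, which
contradicts hyperbolicity.

\smallskip
\noindent\textit{Step 2. A limit $u$ of coverings $u_n$ of leaves by $\D$ is a
covering of a leaf.} Let $\Delta=\D\times\{t\}$ be a plaque and
$w\in u^{-1}(\Delta)$. For large $n$ we have
$u_n(w)=(z_n,t_n)\to u(w)=(z_*,t)$. As plaques are simply connected, there are
holomorphic maps $s_n:\D\to\D$ with
\[ u_n(s_n(z))=(z,t_n),\qquad s_n(z_n)=w. \]
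By Montel's theorem a subsequence converges to a map $s$ with $s(z_*)=w$. By the
maximum principle $s$ takes values in $\D$, and so $u(s(z))=(z,t)$. Thus every
point of $u^{-1}(\Delta)$ lies on a holomorphic section of $u$ over $\Delta$.
The image of a section is open and $u$ is injective on it. Hence two sections
whose images meet agree near a point, and so everywhere. Every plaque is
therefore evenly covered, and $u$ is a covering.

\smallskip
By these two steps, every sequence $v_n\in U$ has a subsequence along which
$u_{v_n}$ converges to a covering. This covering is $u_v$, where $v\in U$ is the
limit of the subsequence. Hence $U$ is compact, and $v_n\to v$ implies
$u_{v_n}\to u_v$, which proves the second assertion of Theorem~\ref{CV}.
Finally, $v\mapsto v/\|v\|$ is a continuous bijection from the compact space $U$
to the unit bundle of $\|\cdot\|$, hence a homeomorphism. So the ratio of the
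hyperbolic norm to $\|\cdot\|$ is continuous. \qed

\end{document}
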